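\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\eps}{\varepsilon}

\title{Necessary and sufficient conditions for the survival asymptotics of a branching process in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

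\begin{abstract}
Under suitable moment assumptions, a critical branching process in an i.i.d.\ random environment survives for $n$ generations with probability equivalent to $\theta n^{-1/2}$. Assuming only that the logarithm of the mean offspring number has finite variance, we find the necessary and sufficient condition for this to hold with $\theta>0$. It is of $x\log x$ type. We show that a strictly stronger $x\log^2x$ condition is necessary and sufficient for the surviving population to be of the order of its conditional mean, and also for the classical survival asymptotics in the weakly and intermediately subcritical regimes. The proofs use two dual Markov chains and a zero-one law for perpetual sums along a random walk conditioned to stay positive.
\end{abstract}

\section{Introduction}

A branching process in random environment models a population whose reproduction law changes at random from one generation to the next. It is built in two stages. One first draws an i.i.d.\ sequence $\cE=(F_n,n\ge1)$ of probability generating functions, called the environment. Given $\cE$, the population starts from $Z_0=1$ individual, and the members of generation $n-1$ reproduce independently according to $F_n$. The size $Z_n$ of generation $n$ therefore satisfies
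\begin{equation}\label{eq:gf}
\EE\big(s^{Z_n}\mid\cE\big)=F_1\circ\cdots\circ F_n(s),\qquad s\in[0,1].
\end{equation}

Let us fix some notation. We assume throughout that $m_n:=F_n'(1)\in(0,\infty)$ a.s., and we set
\[
X_n=\log m_n,\qquad S_n=X_1+\cdots+X_n,
\]
so that $\EE(Z_n\mid\cE)=e^{S_n}$. We drop the index when $n=1$ and write $F$, $m$, $X$. We are interested in environments for which, for some $\beta\in[0,1]$,
\begin{equation}\label{A}
\gamma:=\EE(m^\beta)<\infty,\qquad \EE(m^\beta X)=0,\qquad \sigma^2:=\gamma^{-1}\EE(m^\beta X^2)\in(0,\infty).\tag{A$_\beta$}
\end{equation}
The process is called \emph{critical} if $\beta=0$, \emph{weakly subcritical} if $0<\beta<1$, and \emph{intermediately subcritical} if $\beta=1$.

The model was introduced by Smith and Wilkinson \cite{SW69}, and the decay of its survival probability has been a central question ever since; see the monograph \cite{KV17}. Under additional assumptions, there is a constant $\theta>0$ such that
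\begin{equation}\label{eq:classical}
\PP(Z_n>0)\sim
\begin{cases}
\theta\, n^{-1/2}&\text{if }\beta=0,\\
\theta\,\gamma^n n^{-3/2}&\text{if }0<\beta<1,\\
\theta\,\gamma^n n^{-1/2}&\text{if }\beta=1.
\end{cases}
\end{equation}
In the critical case, Kozlov \cite{Koz76} found the order of magnitude, and the equivalent for linear fractional offspring laws. Geiger and Kersting \cite{GK00} obtained the equivalent for general offspring laws. The subcritical cases were treated by Guivarc'h and Liu \cite{GL01} and by Geiger, Kersting and Vatutin \cite{GKV03}.

The weakest general assumptions that we know of are those of Afanasyev, Geiger, Kersting and Vatutin \cite{AGKV05} for $\beta=0$, and of Afanasyev, B\"oinghoff, Kersting and Vatutin \cite{ABKV12,ABKV14} for $\beta>0$. These works also allow $X$ to have infinite variance. Under \eqref{A}, their requirement is that, for some $b$ and some $\eps>0$,
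\begin{equation}\label{eq:old}
\EE\big(m^\beta(\log_+\zeta_b)^{2+\eps}\big)<\infty,\qquad\text{where }\zeta_b=m^{-2}\,\EE\big(Z_1^2\ind{Z_1\ge b}\mid F\big),
\end{equation}
and $\log_+x=\log(x\vee1)$. In particular, the offspring law must have a finite variance in almost every environment. For continuous-state processes in a critical L\'evy environment, Bansaye, Pardo and Smadi \cite{BPS21} proved the analogous estimate under assumptions that include an $x\log^2x$ moment.

For the other classical results on this model, the right moment condition is known. For a subcritical Galton--Watson process, the survival probability is of the order of the mean exactly under the $x\log x$ condition \cite{HSV67}. The same condition governs the strongly subcritical regime $\EE(mX)<0$, see \cite{GL01,GKV03}. In the supercritical regime, Tanny \cite{Tan88} found the exact condition for $Z_n$ to grow like $e^{S_n}$. To our knowledge, no necessary and sufficient condition was available in any of the three regimes of \eqref{eq:classical}. We give one in each of them.

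Our starting point is the method used by Mallein and Shi \cite{MS21} for the derivative martingale of a branching L\'evy process, following the work of Chen \cite{Che15} on branching random walks. There, a conditional Borel--Cantelli lemma reduces non-degeneracy to the finiteness of a perpetual integral of a process conditioned to stay positive. A zero-one law then turns this finiteness into an integral test. We follow this route, and in the subcritical regimes it leads to an $x\log^2x$ condition, as it does in those papers.

The critical regime needs a further idea, because the population can survive while being much smaller than $e^{S_n}$. We represent $\log Z_n$, up to a tight error, as a random walk minus an accumulated loss. Survival does not require the loss to be bounded, but only to stay below the walk. We show that this is decided by a perpetual sum in which each loss is divided by the current height of the walk. This division removes one logarithm from the condition.

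\section{Main results}

We begin with the critical case.

\begin{theorem}\label{thm:crit}
Assume \eqref{A} with $\beta=0$. Then $\sqrt n\,\PP(Z_n>0)$ converges to a finite limit $\theta$, and $\theta>0$ if and only if
\begin{equation}\label{H1}
\EE\left(\int_0^1\log\Big(\frac{m(1-s)}{1-F(s)}\Big)\frac{\dd s}{1-s}\right)<\infty.\tag{H1}
\end{equation}
\end{theorem}

The integrand in \eqref{H1} is non-negative, by convexity of $F$. The other results involve a second condition, in which $\beta$ is the parameter of \eqref{A}:
\begin{equation}\label{H2}
\EE\big(m^{\beta-1}Z_1(\log_+Z_1)^2\big)<\infty.\tag{H2}
\end{equation}

\begin{theorem}\label{thm:size}
Assume \eqref{A} with $\beta=0$, and \eqref{H1}. Conditionally on $\{Z_n>0\}$, the following hold as $n\to\infty$.
\begin{enumerate}
\item[(i)] $(\log Z_n-S_n)/\sqrt n\to0$ in probability, and $\log Z_n/(\sigma\sqrt n)$ converges in law to the Rayleigh distribution $ze^{-z^2/2}\ind{z>0}\dd z$.
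\item[(ii)] If \eqref{H2} holds, then $Z_ne^{-S_n}$ converges in law to a random variable with values in $(0,\infty)$. Otherwise $Z_ne^{-S_n}\to0$ in probability.
\end{enumerate}
\end{theorem}

We say that $X$ is non-lattice if its law is not carried by any set $u+v\mathbb Z$.

\begin{theorem}\label{thm:sub}
Assume \eqref{A} with $\beta\in(0,1]$.
\begin{enumerate}
\item[(i)] If $\beta=1$, then $n^{1/2}\gamma^{-n}\PP(Z_n>0)$ converges to a finite limit. This limit is positive if and only if \eqref{H2} holds, that is, $\EE(Z_1(\log_+Z_1)^2)<\infty$.
\item[(ii)] If $\beta<1$ and $X$ is non-lattice, then $n^{3/2}\gamma^{-n}\PP(Z_n>0)$ converges to a finite limit. This limit is positive if and only if \eqref{H2} holds.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
Set $\kappa_p=m^{-1}\EE(Z_1(\log_+Z_1)^p\mid F)$ for $p=1,2$. We check in Lemma~\ref{lem:moments} that \eqref{eq:old} implies \eqref{H2}, even with $\eps=0$, and that for $\beta=0$,
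\[
\eqref{H2}\ \Longrightarrow\ \EE(\kappa_1^2)<\infty\ \Longrightarrow\ \eqref{H1}\ \Longrightarrow\ \EE(\kappa_1)<\infty.
\]
If $m/(1-F(0))$ is bounded, then \eqref{H1} is exactly the condition $\EE(m^{-1}Z_1\log_+Z_1)<\infty$.
\end{remark}

Two critical examples show how the conditions differ. Let $F=1-q+qf$, where $q\in(0,1]$ is random and $f$ is a fixed generating function whose $k$th coefficient is of order $k^{-2}(\log k)^{-r}$, with $r>1$. Here \eqref{eq:old} never holds, while \eqref{H1} holds if and only if $r>2$, and \eqref{H2} holds if and only if $r>3$. For $2<r\le3$, the survival probability is thus equivalent to $\theta n^{-1/2}$ with $\theta>0$, although the surviving population is negligible compared with $e^{S_n}$. On the other hand, if $F$ is linear fractional, then $m(1-s)/(1-F(s))=1+B(1-s)$ with $B=F''(1)/(2m)$. Both conditions then reduce to $\EE((\log_+B)^2)<\infty$, so the gap between them cannot be seen in that class.

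We do not treat the case $\sigma^2=\infty$, nor do we determine the exact order of $\PP(Z_n>0)$ when the conditions fail.

Section~\ref{sec:walk} deals with random walks conditioned to stay positive and their perpetual sums. Section~\ref{sec:dual} expresses the survival probability in terms of two dual chains. Theorems~\ref{thm:crit} and~\ref{thm:size} are proved in Section~\ref{sec:critical}, and Theorem~\ref{thm:sub} in Section~\ref{sec:subcritical}. The letters $c$ and $C$ denote positive constants that depend only on the law of $F$ and may change from line to line.

\section{The associated random walk and its perpetual sums}\label{sec:walk}

We collect here the estimates that we need on the walk $S$, and we condition the environment so that this walk stays positive. We then prove the zero-one law on which the rest of the paper relies.

\subsection{The associated random walk}

Assume \eqref{A}, and let $\cF_n=\sigma(F_1,\dots,F_n)$. Let $\bP$ be the law of the environment with density $\gamma^{-n}e^{\beta S_n}$ with respect to $\PP$ on $\cF_n$. Under $\bP$, the $F_n$ are i.i.d.\ and $X$ is centred with variance $\sigma^2$. For $x\ge0$, set
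\[
\xi_n=x+S_n\ \text{ if }\beta=0,\qquad \xi_n=x-S_n\ \text{ if }\beta>0,\qquad \tau=\inf\{n\ge0:\xi_n<0\},
\]
and $\Delta=\xi_1-\xi_0$. We write $\bP_x$ for $\bP$ to record the starting point. Let $R(x)=x-\bE_x(\xi_\tau)$ for $x\ge0$, and $R(x)=0$ for $x<0$.

By Wald's identity, $R$ is a multiple of the renewal function of the strict descending ladder heights of $\xi$, which have finite mean. It is non-decreasing and satisfies, for $x\ge0$,
\begin{equation}\label{eq:R}
\bE\big(R(x+\Delta)\big)=R(x),\qquad c(1+x)\le R(x)\le C(1+x),\qquad \lim_{x\to\infty}R(x)/x=1.
\end{equation}
By Blackwell's theorem we can fix $h>0$ such that $R(z+h)-R(z)\to h$ as $z\to\infty$. These increments are bounded, so the function
\begin{equation}\label{eq:Rbar}
\bar R(z)=\frac1h\int_0^hR(z+u)\,\dd u,\qquad z\in\R,
\end{equation}
is non-decreasing and Lipschitz, and its derivative tends to $1$ at $+\infty$. Moreover, $\bE(\bar R(z+\Delta))=\bar R(z)$ for $z\ge0$.

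\begin{fact}\label{fact}
The following hold for all $x,z\ge0$ and $n\ge1$.
\begin{enumerate}
\item[(a)] $\bP_x(\tau>n)\le CR(x)n^{-1/2}$. There is $c_0>0$ such that, for fixed $x$, $\sqrt n\,\bP_x(\tau>n)\to c_0R(x)$. Under $\bP_x(\,\cdot\mid\tau>n)$, $\xi_n/(\sigma\sqrt n)$ converges in law to the Rayleigh distribution.
\item[(b)] $\bP_x(\xi_n\in[z,z+1],\tau>n)\le C(1+x)(1+z)n^{-3/2}$.
\item[(c)] $\sum_{k\ge0}\bP_x(\xi_k\in[z,z+1],\tau>k)\le C(1+x\wedge z)$.
\item[(d)] If $X$ is non-lattice, there is a non-zero measure $\nu$ on $[0,\infty)$, not depending on $x$, such that $n^{3/2}\bE_x(e^{-\lambda\xi_n};\tau>n)\to R(x)\int e^{-\lambda y}\nu(\dd y)<\infty$ for all $\lambda>0$.
\end{enumerate}
\end{fact}

For (a) see \cite{Koz76} and \cite[Section 2]{AGKV05}, for (b) see \cite[Section 2]{AS14}, and for (d) see \cite[Proposition 2.1]{ABKV12}. To get (c), split the path at its first minimum and use duality. The sum becomes $\int_{[0,x]}U^-(\dd r)\,U^+([z,z+1]-x+r)$, where $U^-$ and $U^+$ are the renewal measures of the strict descending and weak ascending ladder heights. Both give bounded mass to unit intervals, and only $r\ge x-z-1$ contributes.

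By (b), (d) and the continuity theorem for Laplace transforms, in the non-lattice case,
\begin{equation}\label{eq:local}
n^{3/2}\bE_x\big(f(\xi_n);\tau>n\big)\longrightarrow R(x)\int f\,\dd\nu
\end{equation}
for every continuous $f\ge0$ with $\sum_{j\ge0}(1+j)\sup_{[j,j+1]}f<\infty$.

\subsection{Conditioning the walk to stay positive}

For $x\ge0$, let $\bP_x^\uparrow$ be the law of the environment with density $R(\xi_n)\ind{\tau>n}/R(x)$ with respect to $\bP_x$ on $\cF_n$; see \cite{BD94,AGKV05}. Given $\cF_n$, the shifted environment has law $\bP^\uparrow_{\xi_n}$. By Fact~\ref{fact}(c), $\xi_n\to\infty$ $\bP^\uparrow_x$-a.s. We also have
\begin{equation}\label{eq:min}
\bP_x^\uparrow\Big(\inf_{n\ge0}\xi_n\ge z\Big)=\frac{R(x-z)}{R(x)},\qquad z\ge0.
\end{equation}
Indeed, for $z\le x$ the left-hand side is the limit of $\bE_{x-z}(R(\xi_n+z);\tau>n)/R(x)$. The function $R(\cdot+z)-R(\cdot)$ is bounded, and $\bP_{x-z}(\tau>n)\to0$.

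The next lemma is \cite[Lemma 2.5]{AGKV05} for a general starting point.

\begin{lemma}\label{lem:transfer}
Let $(\Theta_n)$ be an adapted sequence with $|\Theta_n|\le1$ that converges $\bP^\uparrow_x$-a.s.\ to $\Theta_\infty$. Then
\[
\sqrt n\,\bE_x(\Theta_n;\tau>n)\longrightarrow c_0R(x)\,\bE_x^\uparrow(\Theta_\infty).
\]
\end{lemma}

\begin{proof}
For fixed $k$, the Markov property, Fact~\ref{fact}(a) and dominated convergence give $\sqrt n\,\bE_x(\Theta_k;\tau>n)\to c_0R(x)\bE^\uparrow_x(\Theta_k)$. Let $\lambda>1$, and distinguish whether or not $\tau>\lceil\lambda n\rceil$. Using Fact~\ref{fact}(a) again,
\[
\limsup_{n\to\infty}\sqrt n\,\bE_x\big(|\Theta_n-\Theta_k|;\tau>n\big)\le \frac{CR(x)}{\sqrt{\lambda-1}}\,\bE_x^\uparrow|\Theta_\infty-\Theta_k|+2c_0R(x)\big(1-\lambda^{-1/2}\big).
\]
Let $k\to\infty$, and then $\lambda\downarrow1$.
\end{proof}

\subsection{Perpetual sums along the conditioned walk}

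We call \emph{mark} a random non-increasing function $\varphi:[0,\infty)\to[0,\infty)$ that depends measurably on $F$. We write $\varphi_n$ for the same function of $F_n$. A mark may thus be correlated with the step of the walk. For a mark with values in $[0,1]$, set
\[
\|\varphi\|=\bE\sum_{j\ge0}\big(1+j+|\Delta|\big)\varphi(j).
\]

\begin{proposition}\label{prop:perp}
Let $\varphi$ be a mark and $I(\varphi)=\int_0^\infty z\,\bE(1\wedge\varphi(z))\,\dd z$. For all $x\ge0$,
\[
\sum_{n\ge1}\varphi_n(\xi_{n-1})\ \begin{cases}<\infty\quad\bP_x^\uparrow\text{-a.s.}&\text{if }I(\varphi)<\infty,\\ =\infty\quad\bP_x^\uparrow\text{-a.s.}&\text{if }I(\varphi)=\infty.\end{cases}
\]
Moreover, if $\varphi\le1$ and $I(\varphi)<\infty$, then
\begin{equation}\label{eq:mean}
\bE_x^\uparrow\sum_{n\ge1}\varphi_n(\xi_{n-1})\le C\|\varphi\|<\infty.
\end{equation}
\end{proposition}

For deterministic $\varphi$ this test is \cite[Proposition 2.1]{Che15}, and its version for L\'evy processes is proved in \cite{MS21}. The passage to random marks by the conditional Borel--Cantelli lemma follows \cite{MS21}, and our last step is an argument of Jeulin \cite{Jeu82}.

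\begin{proof}
Replacing $\varphi$ by $1\wedge\varphi$ does not affect the convergence of the series, so we assume $\varphi\le1$.

Suppose that $I(\varphi)<\infty$. By monotonicity, $\bE\sum_j(1+j)\varphi(j)<\infty$. Since $\varphi\le1$, we have $(\sum_j\varphi(j))^2\le2\sum_j(1+j)\varphi(j)$, so $\|\varphi\|<\infty$ by the Cauchy--Schwarz inequality. By \eqref{eq:R} and Fact~\ref{fact}(c),
\[
R(x)\,\bE^\uparrow_x\sum_{n\ge1}\varphi_n(\xi_{n-1})=\sum_{n\ge1}\bE_x\big(\varphi_n(\xi_{n-1})R(\xi_n);\tau>n\big)\le C(1+x)\|\varphi\|.
\]
This proves \eqref{eq:mean} and the first case.

Conversely, suppose that the series converges with positive probability. Its terms are bounded and adapted. By the conditional Borel--Cantelli lemma \cite{Che78}, the series $\sum_n\bE_x^\uparrow(\varphi_n(\xi_{n-1})\mid\cF_{n-1})$ also converges with positive probability. Let $f(z)=\bE(\varphi(z))$ and $p(z)=\bP(|\Delta|>z/2)$. At $z=\xi_{n-1}$, the $n$th term of this series equals
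\[
\frac{\bE(\varphi(z)R(z+\Delta))}{R(z)}\ge c\,\bE\big(\varphi(z);|\Delta|\le z/2\big)\ge c\big(f(z)-p(z)\big).
\]
As $I(p)<\infty$, the first case gives $\sum_np(\xi_n)<\infty$ a.s. Hence, for some $t<\infty$, the event $A=\{\sum_{n\ge0}f(\xi_n)\le t\}$ has positive probability. In particular $f(\infty)=0$.

Let $\mathcal N_j=\#\{n\ge0:\xi_n\le2^j\}$. We claim that $\mathcal N_j$ is at least of order $4^j$ with high probability. By optional stopping and Fact~\ref{fact}(a),
\[
R(x)\,\bE_x^\uparrow(\xi_n)\le C\,\bE_x\big(1+\xi_{n\wedge\tau}^2\big)=C\big(1+x^2+\sigma^2\bE_x(n\wedge\tau)\big)\le CR(x)\big(1+x+\sqrt n\big).
\]
Take $n=\lceil\eps4^j\rceil$ and apply Markov's inequality to the number of $k<n$ such that $\xi_k>2^j$. This yields $\limsup_j\bP_x^\uparrow(\mathcal N_j<\eps4^j/2)\le C\sqrt\eps$. Choosing $\eps$ small, we find $\delta>0$ such that $\bE_x^\uparrow(\mathcal N_j;A)\ge\delta4^j$ for all large $j$. Since $f$ is non-increasing,
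\[
t\ge\bE_x^\uparrow\Big(\sum_{n\ge0}f(\xi_n);A\Big)\ge\sum_{j\ge0}\big(f(2^j)-f(2^{j+1})\big)\bE_x^\uparrow(\mathcal N_j;A).
\]
Therefore $\sum_j4^j(f(2^j)-f(2^{j+1}))<\infty$. Summation by parts gives $\sum_j4^jf(2^j)<\infty$, that is, $I(\varphi)<\infty$.
\end{proof}

Applying the proposition to the marks $\varphi(z)=\ind{|\Delta|>\eps z}$, we obtain
\begin{equation}\label{eq:ratio}
\xi_n/\xi_{n-1}\longrightarrow1\qquad\bP_x^\uparrow\text{-a.s.}
\end{equation}

\section{The dual chains and the survival probability}\label{sec:dual}

For $z\ge0$, define
\[
g_n(z)=-\log\big(1-F_n(1-e^{-z})\big),\qquad \ell_n(z)=g_n(z)-z+X_n=\log\frac{m_ne^{-z}}{1-F_n(1-e^{-z})}.
\]
The map $g_n$ is an increasing bijection from $[0,\infty)$ onto $[g_n(0),\infty)$, and $g_n(0)\ge0$. The function $u\mapsto1-F_n(1-u)$ is concave and vanishes at $0$, where it has slope $m_n$. Hence $\ell_n$ is non-negative and non-increasing, so that $\ell=\ell_1$ is a mark. It follows that $g_n$ and $\ell_n$ are both $1$-Lipschitz.

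Let $M_k$ be the maximum of $k$ i.i.d.\ standard exponential variables, independent of everything else, with $M_0=-\infty$. By \eqref{eq:gf}, for $z\ge0$,
\begin{equation}\label{eq:compose}
\PP(M_{Z_n}\ge z\mid\cE)=1-\EE\big((1-e^{-z})^{Z_n}\mid\cE\big)=\exp\big(-g_1\circ\cdots\circ g_n(z)\big).
\end{equation}
For $z=0$ this is $\PP(Z_n>0\mid\cE)$. We turn the composition into a Markov chain in two ways, by inverting the maps or by reversing their order. The second chain is the dual process of \cite{SW69}, and the first is its dual in the sense of Siegmund \cite{Sie76}.

\subsection{The inverse chain}

Let $\beta=0$. Under $\bP_x$ or $\bP_x^\uparrow$, set $V_0=x$ and
\[
V_n=g_n^{-1}(V_{n-1})\ \text{ if }V_{n-1}\ge g_n(0),\qquad V_n=-\infty\ \text{ otherwise}.
\]
Let $T=\inf\{n:V_n=-\infty\}$. For $n<T$ we have $V_{n-1}+X_n=V_n+\ell_n(V_n)$, and hence
\begin{equation}\label{eq:V}
0\le V_n=\xi_n-\Lambda_n,\qquad\text{where }\Lambda_n=\sum_{k=1}^n\ell_k(V_k).
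\end{equation}
In particular $T\le\tau$.

\begin{lemma}\label{lem:inverse}
If $V_0$ is a standard exponential variable independent of $\cE$, then $(\cE,V_n)$ has the same law as $(\cE,M_{Z_n})$. Moreover,
\begin{equation}\label{eq:theta}
\lim_{n\to\infty}\sqrt n\,\PP(Z_n>0)=\theta:=c_0\int_0^\infty e^{-x}R(x)\,\bP^\uparrow_x(T=\infty)\,\dd x<\infty.
\end{equation}
\end{lemma}

\begin{proof}
For $z\ge0$, we have $V_n\ge z$ if and only if $V_{n-1}\ge g_n(z)$. By induction, this holds if and only if $V_0\ge g_1\circ\cdots\circ g_n(z)$. The first claim now follows from \eqref{eq:compose}. In particular,
\[
\PP(Z_n>0)=\int_0^\infty e^{-x}\,\bP_x(T>n)\,\dd x.
\]
Apply Lemma~\ref{lem:transfer} to $\Theta_n=\ind{T>n}$, and use Fact~\ref{fact}(a) to dominate the integrand.
\end{proof}

When the chain survives, its loss is negligible compared with the walk.

\begin{lemma}\label{lem:negligible}
For all $x\ge0$, we have $V_n/\xi_n\to1$ $\bP_x^\uparrow$-a.s.\ on $\{T=\infty\}$.
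\end{lemma}

\begin{proof}
If $T=\infty$, then $\xi_k\ge\Lambda_k\ge\Lambda_n$ for all $k\ge n$. By \eqref{eq:min}, on $\{T>n\}$,
\[
\bP_x^\uparrow(T=\infty\mid\cF_n)\le\frac{R(\xi_n-\Lambda_n)}{R(\xi_n)}=\frac{R(V_n)}{R(\xi_n)}\le1.
\]
By L\'evy's zero-one law, the left-hand side tends to $1$ a.s.\ on $\{T=\infty\}$. We conclude because $\xi_n\to\infty$ and $R(z)\sim z$.
\end{proof}

\subsection{The reversed chain}

Let $\beta\in(0,1]$ and $a=1-\beta$. Set $Y_0=0$ and $Y_n=g_n(Y_{n-1})$. Then
\begin{equation}\label{eq:Y}
0\le Y_n=L_n-S_n,\qquad\text{where }L_n=\sum_{k=1}^n\ell_k(Y_{k-1}).
\end{equation}
The sequence $(L_n)$ is non-decreasing and depends only on the environment. Under $\bP_x$ we have $Y_k=\xi_k-x+L_k$. Hence, on $\{L_n\le x\}$,
\begin{equation}\label{eq:Ybelow}
0\le Y_k\le\xi_k\quad\text{for all }k\le n,\qquad\text{and in particular }\tau>n.
\end{equation}

\begin{lemma}\label{lem:reversed}
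For all $n\ge1$,
\[
\gamma^{-n}\PP(Z_n>0)=\bE\big(e^{aS_n-L_n}\big)=\int_0^\infty e^{-\beta x}\,\bE_x\big(e^{-a\xi_n};L_n\le x\big)\,\dd x.
\]
\end{lemma}

\begin{proof}
The vector $(g_1,\dots,g_n)$ is exchangeable, so \eqref{eq:compose} gives $\PP(Z_n>0)=\EE(e^{-Y_n})=\gamma^n\bE(e^{-\beta S_n-Y_n})$. This is the first identity, by \eqref{eq:Y}. For the second, write $e^{-L_n}=\int_0^\infty e^{-x}\ind{L_n\le x}\dd x$ and $S_n=x-\xi_n$.
\end{proof}

\section{Proof of the results in the critical case}\label{sec:critical}

We first rewrite the two conditions in terms of $\ell$. By \eqref{eq:theta}, it then remains to decide whether the inverse chain can survive under $\bP_x^\uparrow$. Except in Lemma~\ref{lem:moments}, we assume $\beta=0$ throughout this section.

\subsection{Equivalent forms of (H1) and (H2)}

\begin{lemma}\label{lem:moments}
Assume \eqref{A} with $\beta\in[0,1]$. Then
\[
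\eqref{H1}\iff\EE\int_0^\infty\ell(z)\,\dd z<\infty,\qquad\qquad\eqref{H2}\iff I(\ell)<\infty,
\]
and the assertions of Remark~\ref{rem:compare} hold.
\end{lemma}

\begin{proof}
The first equivalence is the change of variables $s=1-e^{-z}$.

Given $F$, let $N$ have the size-biased law $k\,\PP(Z_1=k\mid F)/m$, and let $U$ be uniform on $\{0,\dots,N-1\}$. Then $\kappa_p=\EE((\log N)^p\mid F)$. Since $1-(1-u)^k=u\sum_{i<k}(1-u)^i$, we have
\[
e^{-\ell(z)}=\EE\big((1-e^{-z})^U\mid F\big),\qquad\text{that is,}\qquad 1-e^{-\ell(z)}=\PP(M_U\ge z\mid F).
\]
For $k\ge1$, the variable $M_k$ has mean $\sum_{i\le k}1/i$ and bounded variance. So for $p=1,2$, the $p$th moment of $M_k\vee0$ is comparable to $(\log(1+k))^p$, uniformly in $k\ge0$. Averaging over $U$, and using that $1-e^{-\ell}$ is comparable to $1\wedge\ell$, we obtain
\begin{equation}\label{eq:kappa}
c\,\kappa_p\le\int_0^\infty z^{p-1}\big(1\wedge\ell(z)\big)\,\dd z\le C\kappa_p,\qquad p=1,2.
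\end{equation}
As \eqref{H2} means that $\bE(\kappa_2)<\infty$, the second equivalence follows.

We turn to Remark~\ref{rem:compare}. By \eqref{eq:kappa} and the monotonicity of $\ell$,
\[
c\,\kappa_1\le\int_0^\infty\ell(z)\,\dd z\le C\big(1+\ell(0)\big)\kappa_1.
\]
Here $e^{\ell(0)}=m/(1-F(0))$. By Jensen's inequality, $\ell(0)=-\log\EE(N^{-1}\mid F)\le\kappa_1$ and $\kappa_1^2\le\kappa_2$. This proves the assertions about \eqref{H1}. Finally, $\EE(N\mid F)\le b+m\zeta_b$ and $t\mapsto(\log(e+t))^2$ is concave on $[0,\infty)$. Hence $\kappa_2\le(\log(e+b+m\zeta_b))^2$, and \eqref{eq:old} with $\eps=0$ implies \eqref{H2}.
\end{proof}

\subsection{The sufficient part}

\begin{lemma}\label{lem:suff}
Under \eqref{H1}, $\bP_x^\uparrow(T=\infty)\to1$ as $x\to\infty$.
\end{lemma}

\begin{proof}
We work under $\bP_x^\uparrow$. Set
\[
A_n=\sum_{k=1}^n\ell_k(\xi_k/2),\qquad J_n=\inf_{k\ge n}\xi_k.
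\]
We first observe that $T=\infty$ as soon as $2A_n\le\xi_n$ for all $n$. Indeed, $z_n=\xi_n-A_n$ then satisfies $z_n\ge\xi_n/2\ge0$, so that
\[
g_n(z_n)\le z_n-X_n+\ell_n(\xi_n/2)=z_{n-1}.
\]
Since $V_0=z_0$, induction gives $V_n\ge z_n$ for all $n$.

Fix $u\in[0,h]$. If $T<\infty$, there is therefore a first $n\ge0$ such that $J_n<u+2A_n$. The sequence $(J_n)$ is non-decreasing. So either $J_0<h$, or there is $n\ge1$ with
\[
u+2A_{n-1}\le J_n<u+2A_n.
\]
By \eqref{eq:min}, the conditional probability of this last event given $\cF_n$ is
\[
\frac{R(\xi_n-2A_{n-1}-u)-R(\xi_n-2A_n-u)}{R(\xi_n)}.
\]
We now average over $u\in[0,h]$. The numerator becomes an increment of the Lipschitz function $\bar R$ over an interval of length $2\ell_n(\xi_n/2)$. Hence
\begin{equation}\label{eq:fail}
\bP_x^\uparrow(T<\infty)\le1-\frac{R(x-h)}{R(x)}+\frac{C}{R(x)}\sum_{n\ge1}\bE_x\big(\ell_n(\xi_n/2);\tau>n\big).
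\end{equation}

When $\xi_{n-1}\in[j,j+1)$, the conditional expectation of $\ell_n(\xi_n/2)\ind{\xi_n\ge0}$ given $\cF_{n-1}$ is at most
\[
b_j:=\bE\Big(\ell\big((j+X)_+/2\big);\,j+X>-1\Big).
\]
Since $\ell$ is non-increasing, $\sum_{j\ge0}b_j\le2\bE(\ell(0))+2\bE\int_0^\infty\ell$. Since $\ell$ is $1$-Lipschitz, $\ell(0)^2\le2\int_0^\infty\ell$. Thus $\sum_jb_j<\infty$ under \eqref{H1}. By Fact~\ref{fact}(c), the last term of \eqref{eq:fail} is at most
\[
C\sum_{j\ge0}\frac{1+x\wedge j}{1+x}\,b_j,
\]
which tends to $0$ as $x\to\infty$ by dominated convergence. Finally, $R(x-h)/R(x)\to1$.
\end{proof}

\subsection{The necessary part}

\begin{lemma}\label{lem:nec}
If $\bP_x^\uparrow(T=\infty)>0$ for some $x\ge0$, then \eqref{H1} holds.
\end{lemma}

\begin{proof}
With the convention $\bar R(-\infty)=0$, set
\[
H_n=\frac{\bar R(V_n)}{R(\xi_n)},\qquad D_n=\frac{\bar R(V_{n-1}+X_n)-\bar R(V_n)}{R(\xi_n)}.
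\]
Both are non-negative, because $V_n\le V_{n-1}+X_n$. Recall that $V_{n-1}\in[0,\infty)\cup\{-\infty\}$ and that $\bar R$ is harmonic on $[0,\infty)$. Therefore
\[
\bE_x^\uparrow(H_n+D_n\mid\cF_{n-1})\le\frac{\bE_x(\bar R(V_{n-1}+X_n)\mid\cF_{n-1})}{R(\xi_{n-1})}=H_{n-1}.
\]
Summing over $n$, we get $\bE_x^\uparrow\sum_nD_n\le H_0<\infty$. So $\sum_nD_n<\infty$ a.s.

On $\{T=\infty\}$, we have $V_{n-1}+X_n=V_n+\ell_n(V_n)$, and $V_n\to\infty$ a.s.\ by Lemma~\ref{lem:negligible}. Moreover, $V_n\le\xi_n\le2\xi_{n-1}$ for all large $n$, by \eqref{eq:ratio}. The derivative of $\bar R$ tends to $1$, so for all large $n$,
\[
D_n\ge\frac{\ell_n(V_n)}{2R(\xi_n)}\ge c\,\frac{\ell_n(2\xi_{n-1})}{1+\xi_{n-1}}.
\]
The perpetual sum of the mark $\varphi(z)=\ell(2z)/(1+z)$ is thus finite with positive probability. By Proposition~\ref{prop:perp}, $I(\varphi)<\infty$. For $z\ge1$ we have $z(1\wedge\varphi(z))\ge\frac12(z\wedge\ell(2z))$, and consequently
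\begin{equation}\label{eq:truncated}
\bE\int_0^\infty z\wedge\ell(2z)\,\dd z<\infty.
\end{equation}

It remains to remove the truncation. Let $z_0\ge0$ be the unique solution of $\ell(2z_0)=z_0$. The integral in \eqref{eq:truncated} equals $\frac12z_0^2+\frac12\int_{2z_0}^\infty\ell$. Since $\ell$ is $1$-Lipschitz, $\ell(0)\le3z_0$, and so $\int_0^{2z_0}\ell\le6z_0^2$. Hence
\[
\int_0^\infty\ell(z)\,\dd z\le12\int_0^\infty z\wedge\ell(2z)\,\dd z,
\]
and \eqref{H1} follows from Lemma~\ref{lem:moments}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
The limit exists and is given by \eqref{eq:theta}. It is positive under \eqref{H1} by Lemma~\ref{lem:suff}, and it vanishes otherwise by Lemma~\ref{lem:nec}.
\end{proof}

\subsection{The size of the surviving population}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
As $\theta>0$, we can define probability measures on the pairs $(x,\cE)$ by
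\[
\bQ_n=\frac{e^{-x}\dd x\,\bP_x(\,\cdot\,;T>n)}{\PP(Z_n>0)},\qquad \bQ=\frac{c_0}{\theta}\,e^{-x}R(x)\,\dd x\,\bP_x^\uparrow(\,\cdot\,;T=\infty).
\]
By Lemma~\ref{lem:transfer} and dominated convergence, if $(\Theta_n)$ is bounded, adapted and converges $\bQ$-a.s.\ to $\Theta_\infty$, then
\begin{equation}\label{eq:Q}
\int\Theta_n\,\dd\bQ_n\longrightarrow\int\Theta_\infty\,\dd\bQ.
\end{equation}
By Lemma~\ref{lem:inverse}, the law of $(S_n,V_n)$ under $\bQ_n$ is that of $(S_n,\log Z_n+G_n)$ given $\{Z_n>0\}$, where $G_n=M_{Z_n}-\log Z_n$. The variables $M_k-\log k$, $k\ge1$, converge in law to a Gumbel variable $G$. In particular $(G_n)$ is tight.

(i) Let $f$ be bounded and continuous, and let $\rho(f)$ be its integral against the Rayleigh law. For fixed $k$, the Markov property at time $k$ and Fact~\ref{fact}(a) give
\[
\sqrt n\,\bE_x\Big(f\big(\xi_n/(\sigma\sqrt n)\big);T>k,\ \tau>n\Big)\longrightarrow c_0R(x)\bP_x^\uparrow(T>k)\,\rho(f).
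\]
By Lemma~\ref{lem:transfer}, $\sqrt n\,\bP_x(k<T\le n<\tau)\to c_0R(x)\bP_x^\uparrow(k<T<\infty)$, and this tends to $0$ as $k\to\infty$. Integrating in $x$, we see that $\xi_n/(\sigma\sqrt n)$ is asymptotically Rayleigh under $\bQ_n$. By Lemma~\ref{lem:negligible} and \eqref{eq:Q}, $\Lambda_n/(1+\xi_n)\to0$ in $\bQ_n$-probability, and $x$ is tight under $\bQ_n$. Since $V_n=\xi_n-\Lambda_n$ and $V_n-S_n=x-\Lambda_n$, claim (i) follows.

(ii) By Lemma~\ref{lem:negligible} and \eqref{eq:ratio}, $\bQ$-a.s.\ we have $\xi_{n-1}/2\le V_n\le2\xi_{n-1}$ for all large $n$. Apply Proposition~\ref{prop:perp} to the marks $\ell(z/2)$ and $\ell(2z)$, and recall Lemma~\ref{lem:moments}. We find that $\Lambda_\infty=\sum_n\ell_n(V_n)$ is $\bQ$-a.s.\ finite if \eqref{H2} holds, and $\bQ$-a.s.\ infinite otherwise. By \eqref{eq:Q}, the law of $V_n-S_n$ under $\bQ_n$ converges in $[-\infty,\infty)$ to the law of $x-\Lambda_\infty$ under $\bQ$.

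If \eqref{H2} fails, it follows that $\log Z_n-S_n\to-\infty$ in conditional probability. If it holds, then $\log Z_n-S_n$ is tight. By (i), $Z_n\to\infty$ in conditional probability, so $G_n$ is asymptotically Gumbel and independent of $(S_n,Z_n)$. Any limit point $W$ of $\log Z_n-S_n$ therefore satisfies $W+G=x-\Lambda_\infty$ in law, with $G$ independent of $W$. The characteristic function $\Gamma(1-it)$ of $G$ has no zero, so this determines the law of $W$.
\end{proof}

\section{Proof of the results in the subcritical cases}\label{sec:subcritical}

We now assume $\beta\in(0,1]$. In view of Lemma~\ref{lem:reversed}, the total loss $L_\infty=\lim_nL_n$ has to be finite, and not merely small compared with the walk.

\subsection{The intermediately subcritical case}

The following lemma is used in both cases.

\begin{lemma}\label{lem:Linfty}
If \eqref{H2} holds, then $\bP_x^\uparrow(L_\infty\le x)>0$ for all large $x$. Otherwise $\bP_x^\uparrow(L_\infty\le x)=0$ for all $x\ge0$.
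\end{lemma}

\begin{proof}
On $\{L_\infty\le x\}$, \eqref{eq:Ybelow} gives $\sum_n\ell_n(\xi_{n-1})\le L_\infty<\infty$. If \eqref{H2} fails, this event is null by Proposition~\ref{prop:perp} and Lemma~\ref{lem:moments}.

Assume \eqref{H2}. Under $\bP_0^\uparrow$ we have $Y_n\ge\xi_n\ge0$, so $L_\infty\le\sum_n\ell_n(\xi_{n-1})<\infty$ a.s.\ by the same two results. Since $R$ is non-decreasing, $R(x)\bP_x^\uparrow\ge R(0)\bP_0^\uparrow$ on each $\cF_n$. Applying this to $\{L_n\le x\}$ and letting $n\to\infty$, we get $R(x)\bP_x^\uparrow(L_\infty\le x)\ge R(0)\bP_0^\uparrow(L_\infty\le x)$. The right-hand side is positive for large $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}(i)]
Here $a=0$. By Lemma~\ref{lem:reversed}, \eqref{eq:Ybelow}, Lemma~\ref{lem:transfer} and dominated convergence,
\[
\sqrt n\,\gamma^{-n}\PP(Z_n>0)\longrightarrow c_0\int_0^\infty e^{-x}R(x)\,\bP_x^\uparrow(L_\infty\le x)\,\dd x.
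\]
We conclude by Lemma~\ref{lem:Linfty}.
\end{proof}

\subsection{The weakly subcritical case}

Let $0<\beta<1$, so that $a>0$. Set $w_r(z)=\bE_z(e^{-a\xi_r};\tau>r)$ for $z\ge0$, and $w_r(z)=0$ for $z<0$. By Fact~\ref{fact}(b) and (c),
\begin{equation}\label{eq:w}
w_r(z)\le CR(z)r^{-3/2}\quad(r\ge1),\qquad\qquad\sum_{r\ge0}w_r(z)\le C.
\end{equation}
The walk must now return to a neighbourhood of $0$ at time $n$, so we need a version of \eqref{eq:mean} for bridges.

\begin{lemma}\label{lem:bridge}
Let $\varphi\le1$ be a mark with $\|\varphi\|<\infty$. For $x\ge0$ and an integer $K\ge0$, set
\[
\eps_K(x,\varphi)=\sup_{n\ge4}\ n^{3/2}\sum_{K<k\le n-K}\bE_x\big(\varphi_k(\xi_{k-1})e^{-a\xi_n};\tau>n\big).
\]
Then $\eps_K(x,\varphi)\le CR(x)\|\varphi\|$, and $\eps_K(x,\varphi)\to0$ as $K\to\infty$.
\end{lemma}

\begin{proof}
For $k\le n/2$, we apply the Markov property at time $k$ and \eqref{eq:w}. These terms contribute at most
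\[
CR(x)\sum_{k>K}\bE_x^\uparrow\big(\varphi_k(\xi_{k-1})\big),
\]
which has the two required properties by \eqref{eq:mean}.

For $k>n/2$, we apply Fact~\ref{fact}(b) at time $k-1\ge n/4$. The function $z\mapsto e^{az}w_r(z)$ is non-decreasing, so $w_r(z+\Delta)\le e^aw_r(j+1+\Delta)$ for $z\in[j,j+1]$. With $r=n-k$, these terms contribute at most
\[
CR(x)\sum_{j\ge0}(1+j)\,\bE\Big(\varphi(j)\sum_{r\ge K}w_r(j+1+\Delta)\Big).
\]
This has the two required properties by \eqref{eq:w} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}(ii)]
Write $W_n=e^{aS_n-L_n}=e^{-\beta S_n-Y_n}$. By Lemma~\ref{lem:reversed}, we have to study $n^{3/2}\bE(W_n)$.

\emph{The necessary part.} For $n\ge2k$, \eqref{eq:Ybelow}, the Markov property at time $k$ and \eqref{eq:w} give
\[
n^{3/2}\bE(W_n)\le C\int_0^\infty e^{-\beta x}R(x)\,\bP_x^\uparrow(L_k\le x)\,\dd x.
\]
If \eqref{H2} fails, the right-hand side tends to $0$ as $k\to\infty$, by Lemma~\ref{lem:Linfty}. So $n^{3/2}\bE(W_n)\to0$.

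From now on we assume \eqref{H2}. Then $\|1\wedge\ell\|<\infty$, by Lemma~\ref{lem:moments} and Proposition~\ref{prop:perp}.

\emph{A lower bound.} For $t\ge1$, consider the mark $\varphi^t=1\wedge(\ell/t)$. Under $\bP_0$ and on $\{\tau>n\}$, we have $L_n\le\sum_{k\le n}\ell_k(\xi_{k-1})$. So $L_n\ge t$ implies $\sum_{k\le n}\varphi^t_k(\xi_{k-1})\ge1$. By Lemma~\ref{lem:bridge} with $K=0$, for $n\ge4$,
\[
n^{3/2}\bE(W_n)\ge e^{-t}\big(n^{3/2}w_n(0)-C\|\varphi^t\|\big).
\]
The sequence $n^{3/2}w_n(0)$ has a positive limit by Fact~\ref{fact}(d), and $\|\varphi^t\|\to0$ as $t\to\infty$ by dominated convergence. Hence $\liminf_nn^{3/2}\bE(W_n)>0$.

\emph{Existence of the limit.} We approximate $W_n$ by discarding the losses of the middle generations. Fix $K\ge1$ and $n\ge2K+2$. Set $\tilde Y_k=Y_k$ for $k\le K$, and $\tilde Y_k=\tilde Y_{k-1}-X_k$ for $K<k\le n-K$. On the event
\[
E_n=\{\tilde Y_k\ge0\text{ for all }K\le k\le n-K\},
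\]
continue with $\tilde Y_k=g_k(\tilde Y_{k-1})$ for $n-K<k\le n$. Put $\tilde W_n=e^{-\beta S_n-\tilde Y_n}\mathbf 1_{E_n}$.

We first show that $n^{3/2}\bE(\tilde W_n)$ converges. With $r=n-2K$, the independence of the three blocks of generations gives
\[
\bE(\tilde W_n)=\bE\Big(e^{-\beta L_K}\,\bE_{Y_K}\big(f(\xi_r);\tau>r\big)\Big),\qquad\text{where } f(z)=\bE\big(e^{\beta(z-S_K)-g_K\circ\cdots\circ g_1(z)}\big).
\]
Since $g_K\circ\cdots\circ g_1(z)\ge(z-S_K)_+$, the integrand in $f$ is at most $e^{-(a\wedge\beta)|z-S_K|}$. So $f$ is continuous, and $\sum_j(1+j)\sup_{[j,j+1]}f\le C\,\bE(1+|S_K|)<\infty$. Moreover, $e^{-\beta L_K}R(Y_K)\le C(1+|S_K|)$ by \eqref{eq:Y}. By \eqref{eq:local}, Fact~\ref{fact}(b) and dominated convergence, $n^{3/2}\bE(\tilde W_n)$ has a finite limit.

We now bound the error. Let $\bar S_n=\max_{0\le k\le n}S_k$. The sequence $Y_k+S_k$ is non-decreasing and at least $S_k$, and the same holds for $\tilde Y_k+S_k$ on $E_n$. Hence both $W_n$ and $\tilde W_n$ are at most $e^{aS_n-\bar S_n}$. Let $\psi(z)=1\wedge\ell(z)$ for $z\ge0$ and $\psi(z)=1$ for $z<0$, and set
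\[
\Sigma=\sum_{K<k\le n-K+1}\psi_k(-S_{k-1}).
\]
Suppose that $\Sigma<1$. Then $\tilde Y_k\ge-S_k\ge0$ for $K\le k\le n-K$, so $E_n$ holds. As $Y_k\ge-S_k$, we also have
\[
0\le Y_{n-K}-\tilde Y_{n-K}=\sum_{K<k\le n-K}\ell_k(Y_{k-1})\le\Sigma.
\]
The maps $g_k$ are increasing and $1$-Lipschitz, so $0\le Y_n-\tilde Y_n\le\Sigma$. Whether or not $\Sigma<1$, we conclude that
\[
|W_n-\tilde W_n|\le\Sigma\,e^{aS_n-\bar S_n}.
\]
Writing $e^{-\bar S_n}=\int_0^\infty e^{-x}\ind{\bar S_n\le x}\dd x$, we obtain
\[
n^{3/2}\bE|W_n-\tilde W_n|\le\int_0^\infty e^{-\beta x}\,\eps_{K-1}\big(x,\psi(\cdot-x)\big)\,\dd x.
\]
Since $\|\psi(\cdot-x)\|\le C(1+x)^2(1+\|1\wedge\ell\|)$, Lemma~\ref{lem:bridge} and dominated convergence show that the right-hand side tends to $0$ as $K\to\infty$. Thus $n^{3/2}\bE(W_n)$ is a Cauchy sequence. Its limit is finite, and it is positive by the lower bound.
\end{proof}

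\end{document}
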